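\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The Glassey problem in higher dimensions]{The non-radial Glassey problem for nontrapping obstacles in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider wave equations and systems whose nonlinearity has order $p$ in the derivatives, on asymptotically Euclidean exterior domains of dimension $n\ge3$ satisfying a local energy assumption. With no symmetry of the data or of the obstacle, we prove small data global existence for $p>p_*(n)$. Here $p_*(n)=2,\frac53,\frac{1+\sqrt5}2,2,\frac52$ for $n=3,\dots,7$, and $p_*(n)$ is the larger root of $2p^2=(n+1)(p-1)$ for $n\ge8$. In particular, the Glassey conjecture holds outside nontrapping obstacles in dimension four. For the class of systems and solutions considered, $p_*(n)$ cannot be lowered in any dimension.
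\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find, in every dimension $n\ge 3$, the threshold power for global existence of small solutions to wave equations with derivative power nonlinearities in exterior domains. Wang \cite{W} solved this problem for $n=3$. For $n\ge4$ he treated radial solutions outside a ball, and left the non-radial case open.

We begin with the geometric setting, which is that of \cite{W}. Let $M=\R^n\setminus\mathcal K$, where $\mathcal K\subset\{|x|<1\}$ is smooth, compact and possibly empty. The metric is smooth and uniformly elliptic, and
\begin{equation}\tag{H1}\label{H1}
g=g_0+g_1+g_2,\qquad \sum_{l\ge0}2^{l(i-1+|\al|)}\|\nabla^\al g_i\|_{L^\infty(\langle x\rangle\sim2^l)}<\infty
\end{equation}
for $i=1,2$ and all $\al$. Here $g_0$ is Euclidean and $g_1$ is invariant under rotations. For the linear problem
\begin{equation}\label{wave}
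\Box_gu=(\pt^2-\Delta_g)u=F,\qquad u|_{\pa M}=0,\qquad (u,\pt u)|_{t=0}=(\phi,\psi),
\end{equation}
we make the local energy assumption that, for each $R>1$,
\begin{equation}\tag{H2}\label{H2}
\|(\pa u,u)\|_{L^2_tL^2_x(|x|<R)}\le C_R\big(\|\phi\|_{H^1}+\|\psi\|_{L^2}+\|F\|_{L^2_tL^2_x}\big)
\end{equation}
whenever $\phi,\psi,F$ vanish for $|x|>R$. Examples include nontrapping obstacles with the flat metric, star-shaped obstacles with $g_1,g_2$ small, and nontrapping metrics on $\R^n$ for which $g_1$ is a symbol of negative order. See \cite[Section 1]{W} for references.

We turn to the nonlinear problem. For $u$ with values in $\R^N$ and $p>1$, consider
\begin{equation}\label{pde}
\Box_gu=F_p(u,\pa u),\qquad u|_{\pa M}=0,\qquad (u,\pt u)|_{t=0}=(\phi,\psi),
\end{equation}
where $F_p$ is a finite sum
\begin{equation}\label{Fp}
F_p(u,\pa u)=\sum_j a_j(u)\int(\ell\cdot\pa u)_+^p\,d\nu_j(\ell).
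\end{equation}
The $a_j:\R^N\to\R^N$ are smooth, and the $\nu_j$ are finite measures on the unit sphere of $\R^{N(n+1)}$. This class contains both nonlinearities of \cite{W}, namely
\[
a(u)|\pt u|^p+\sum_j a_j(u)|\pa_ju|^p\qquad\text{and}\qquad a|\pt u|^p+b|\nabla u|^p .
\]
We call a solution on $[0,T]$ \emph{strong} if
\[
(u,\pt u)\in C([0,T];\dot H^1_D\times L^2),\qquad u\in L^\infty_{t,x},\qquad \pa u\in L^\infty_tL^n_x\cap L^{p-1}_tL^\infty_x .
\]
In this class the energy inequality gives uniqueness. A global strong solution is one that is strong on every $[0,T]$.

On Minkowski space, Glassey \cite{G} conjectured that the critical power for small, smooth, compactly supported data is
\[
p_c=1+\frac2{n-1}.
\]
Global existence for $p>p_c$ is due to Hidano--Tsutaya \cite{HT} and Tzvetkov \cite{Tz} when $n=2,3$. Hidano--Wang--Yokoyama \cite{HWY} proved it for radial data in higher dimensions, with $p<1+2/(n-2)$. For $F_p=|\pt u|^p$ and $p\le p_c$, blow-up and upper bounds for the lifespan were proved by Zhou \cite{Z} and Zhou--Han \cite{ZH}.

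For $n\ge4$ the difficulty is the limited smoothness of $F_p$. As far as we know, the best non-radial results for non-smooth powers on non-flat backgrounds require $p>[n/2]+1$. They are due to Wang \cite{W2} for asymptotically flat metrics, and to Shao \cite{Sh} for nontrapping obstacles. Near $p_c$ the published results are radial even on Minkowski space; see the accounts in \cite{Sh,DW}.

To state our results, set
\begin{equation}\label{pstar}
p_*(n)=\begin{cases}
p_c,& n=3,4,\\
(1+\sqrt5)/2,& n=5,\\
(n-2)/2,& n=6,7,\\
\big(n+1+\sqrt{(n+1)(n-7)}\big)/4,& n\ge8.
\end{cases}
\end{equation}
For $p>1$, the condition $p>p_*(n)$ is equivalent to the three inequalities
\begin{equation}\label{three}
p>p_c,\qquad p(p-1)>1,\qquad p+\frac12>\frac n2-\frac1{\max(2,p-1)} .
\end{equation}

\begin{thm}\label{thm-main}
Let $n\ge3$, $p>p_*(n)$ and $d_0>0$, and assume \eqref{H1} and \eqref{H2}. There is $\ep_0>0$ with the following property. If $(\phi,\psi)\in\dot H^1_D\times L^2$ vanishes within distance $d_0$ of $\pa M$ and
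\begin{equation}\label{small}
\sum_{|\al|\le[n/2]+1}\|(\nabla,\Omega)^\al(\nabla\phi,\psi)\|_{L^2(M)}=\ep\le\ep_0,
\end{equation}
then \eqref{pde} has a unique global strong solution. It satisfies $\|u\|_{LE\cap E}+\|\pa u\|_{L^q_tL^\infty_x}\les\ep$ for some finite $q>p-1$.
\end{thm}

The norms are defined in \S\ref{sec-not}. When $\mathcal K$ is empty there is no support condition. For $n=4,\dots,8$, the theorem lowers the bounds $3,3,4,4,5$ of \cite{W2,Sh} to $\frac53,\frac{1+\sqrt5}2,2,\frac52,3$.

\begin{coro}
The four-dimensional Glassey conjecture holds for general data in $C_0^\infty(M)$, outside any nontrapping obstacle and in the other geometries listed after \eqref{H2}.
\end{coro}

In dimensions three and four we also bound the lifespan from below for $p\le p_c$. The bounds match the upper bounds of \cite{Z,ZH}. The case $n=3$, $p=2$ is in \cite{W}.

\begin{thm}\label{thm-life}
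Let $n=3$ and $1<p\le2$, or $n=4$ and $3/2<p\le5/3$. Under the remaining assumptions of Theorem \ref{thm-main}, there is a unique strong solution on $[0,T_\ep]$, where, for some $c>0$,
\[
T_\ep=\exp(c\ep^{1-p})\quad(p=p_c),\qquad T_\ep=c\,\ep^{\frac{2(p-1)}{(n-1)(p-1)-2}}\quad(p<p_c).
\]
\end{thm}

For $n=3,4$ the power in Theorem \ref{thm-main} is optimal by \cite{Z,ZH}. For $n\ge5$ it is larger than $p_c$, but it is still optimal for the class \eqref{Fp}.

\begin{thm}\label{thm-sharp}
Let $n\ge5$, $g=g_0$ and $1<p<p_*(n)$, and let $\mathcal K$ be arbitrary. There are a nonlinearity \eqref{Fp} with $N=4$ and $\phi,\psi\in C_0^\infty(M)$ such that, for every $\ep>0$, the problem with data $(\ep\phi,\ep\psi)$ has no global strong solution.
\end{thm}

\begin{rem}
The examples in Theorem \ref{thm-sharp} are systems. For $n\ge5$ we do not claim that $p_*(n)$ is optimal for the single equation $\Box u=|\pt u|^p$, and we do not treat $p=p_*(n)$. For $n=5$ and $n\ge8$ the proof also excludes weak solutions with finite propagation speed. For $n=6,7$ it concerns strong solutions only, and the threshold for weak solutions remains open. Finally, our support condition replaces the nonlinear compatibility conditions of \cite{W,Sh}, and is more restrictive than they are.
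\end{rem}

As in \cite{W}, the proof is based on local energy estimates with translations and rotations. We apply $s$ vector fields, where the fractional number $s$ may be close to $p+\frac12$. Two further ingredients are needed.

The first is a chain rule of this order, Proposition \ref{prop-chain}. For bounded functions the extra half derivative is known from Bourdaud--Meyer \cite{BM} (for $p=1$), Runst--Sickel \cite{RS} and Kateb \cite{K}. Pineau--Taylor \cite{PT} have exploited this gain for Schr\"odinger and heat equations. In our problem the boundary forces us to differentiate in time, while $\pa u$ is only known to lie in $L^q_tL^\infty_x$. We therefore prove a weighted version. Weighted chain rules of low order were used for wave equations in \cite{HJLW}.

The second is an $L^q_tL^\infty_x$ estimate with spatial decay, Proposition \ref{prop-Str}, which is useful even when $s<n/2$. We sum local Strichartz estimates by means of the local energy, as in \cite{SS,MT}, and obtain decay from angular regularity, in the spirit of \cite{St}. Near the obstacle we use the estimates of Blair--Smith--Sogge \cite{BSS}.

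Section \ref{sec-Sob} contains the Sobolev-type estimates and the chain rule, and Section \ref{sec-lin} the linear estimates. Theorems \ref{thm-main} and \ref{thm-life} are proved in Section \ref{sec-ex}, and Theorem \ref{thm-sharp} in Section \ref{sec-sharp}.

\subsection{Notations}\label{sec-not}\

\noindent$\bullet$ We write $r=|x|$, $\pa=(\pt,\nabla)$, $\Omega=(x_i\pa_j-x_j\pa_i)_{i<j}$, $Y=(\nabla,\Omega)$, $Z=(\pt,Y)$ and $Z^{\le i}=(Z^\al)_{|\al|\le i}$. The space $\dot H^1_D$ is the completion of $C_0^\infty(M)$ under $\|\nabla f\|_{L^2}$. Hardy's inequality $\|f/r\|_{L^2}\les\|\nabla f\|_{L^2}$ holds on it.

\noindent$\bullet$ From now on $R,\la,\mu$ range over $\{1,2,4,\dots\}$. We set $\cA_1=M\cap\{r<8\}$, and $\cA_R=\{R<r<8R\}$ for $R\ge2$.

\noindent$\bullet$ In Sections \ref{sec-Sob}--\ref{sec-ex} time runs over $\R$. We set $\|u\|_E=\|\pa u\|_{L^\infty_tL^2_x}$,
\[
\|u\|_{LE}=\sup_RR^{-1/2}\|(\pa u,u/R)\|_{L^2_tL^2_x(\cA_R)},\qquad
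\|F\|_{LE^*}=\sum_RR^{1/2}\|F\|_{L^2_tL^2_x(\cA_R)},
\]
and $\cN=LE^*+L^1_tL^2_x$.

\noindent$\bullet$ The function $\eta\in C_0^\infty((-2,2))$ is even, nonincreasing on $[0,\infty)$, and equal to $1$ on $[-1,1]$. We put $\eta_T(t)=\eta(t/T)$ and $\eta_\infty=1$.

\noindent$\bullet$ The uncentered maximal operator on $\R$ is $\cM$, and $\delta_h^m$ is the $m$-th forward difference with step $h$. All Littlewood--Paley decompositions are inhomogeneous, with real kernels. The exponent conjugate to $b$ is $b'$.

\section{Sobolev-type estimates}\label{sec-Sob}

\subsection{Polar charts}
Fix a finite atlas of $\mathbb S^{n-1}$. For each $R\ge2$ it gives finitely many charts on $\cA_R$, with coordinates $y=(r,y')$. On $\cA_1$ we use the single chart $y=x$. We label the charts by $\iota$, and $R$ always denotes the scale of the chart under discussion.

Choose a subordinate partition of unity $\chi_\iota$. For $R\ge2$, choose also cutoffs $\tilde\chi_\iota$ supported in the chart with $\tilde\chi_\iota\chi_\iota=\chi_\iota$, and take both to be fixed smooth functions of $(r/R,y')$. Let $E_\iota f$ be $\tilde\chi_\iota f$, regarded as a function of $y\in\R^n$. For $R=1$, let $E_\iota f$ be Stein's extension of $f|_{\cA_1}$. In the other direction, put $S_\iota f(x)=\chi_\iota(x)f(y(x))$. Then $\sum_\iota S_\iota E_\iota=I$.

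In a chart, the fields $Y$ and $\nabla_y$ are combinations of each other, with coefficients whose $y$-derivatives are bounded uniformly in $R$. Also $dx\sim R^{n-1}dy$. Hence, for $2\le\rho\le\infty$,
\begin{equation}\label{chart}
\|E_\iota f\|_{W^{i,\rho}}\les R^{-\frac{n-1}\rho}\|Y^{\le i}f\|_{L^\rho(\cA_R)},\qquad
\|Y^{\le i}S_\iota f\|_{L^2}\les R^{\frac{n-1}2}\|f\|_{H^i}.
\end{equation}
Sobolev's inequality at scale $1/\la$ then gives
\begin{equation}\label{Sob}
\|E_\iota f\|_{L^\infty}\les R^{-\frac{n-1}\rho}\la^{\frac n\rho}\sum_{|\al|\le n}\la^{-|\al|}\|Y^\al f\|_{L^\rho(\cA_R)}.
\end{equation}
The norm $\|f\|_{L^\infty(\cA_R)}$ is controlled by a bounded number of norms $\|E_\iota f\|_{L^\infty}$ with scales comparable to $R$.

\subsection{Space-time Besov norms}
For functions on $\R_t\times\R^n_y$ and $s>0$, write
\[
\|f\|_b=\|f\|_{L^b_tL^2_y},\qquad \|f\|_{\cB^s_b}=\sup_\la\la^s\|\Pi_\la f\|_b,
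\]
where $\Pi_\la$ are the Littlewood--Paley projections in all $n+1$ variables. Let $m>s$ be an integer. We use three standard facts, whose proofs need only Young's inequality.
\begin{itemize}
\item[(B1)] If $f=\sum f_\la$ and $\|\pa^\al f_\la\|_b\le\la^{|\al|-s}$ for $|\al|\le m$, then $\|f\|_{\cB^s_b}\les1$.
\item[(B2)] $\|f\|_{\cB^s_b}\les\|f\|_b+\max_e\sup_{0<h\le1}h^{-s}\|\delta^m_{he}f\|_b$, where $e$ runs over the $n+1$ coordinate vectors.
\item[(B3)] The Littlewood--Paley projections $P_\mu$ in any one coordinate satisfy $\|P_\mu f\|_b\les\mu^{-s}\|f\|_{\cB^s_b}$.
\end{itemize}
For (B2), split $\Pi_\la$ into pieces on which one frequency variable has size $\la$, and divide by the symbol of $\delta^m_{he}$ with $h=c/\la$.

\begin{lem}\label{lem-mult}
Let $s+1>n/2$, let $a$ be smooth, and let $\|U\|_{\cB^{s+1}_\infty}\les1$. Then $\|a(U)f\|_{\cB^s_b}\les\|f\|_{\cB^s_b}$.
\end{lem}
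\begin{proof}
Bernstein's inequality in $y$ shows that $U$ is bounded. Meyer's telescoping argument gives $V:=a(U)-a(0)=\sum m_\la\Pi_\la U$, where $m_\la=\int_0^1a'(\Pi_{<\la}U+\theta\Pi_\la U)\,d\theta$ satisfies $|\pa^\al m_\la|\les\la^{|\al|}$. By (B1), $\|V\|_{\cB^{s+1}_\infty}\les1$. Now
\[
\|\Pi_\la(Vf)\|_b\les\|V\|_{L^\infty_{t,y}}\|\Pi_{>\la/16}f\|_b+\|\Pi_{>\la/16}V\|_{L^\infty_tL^2_y}\|\Pi_{\le\la/16}f\|_{L^b_tL^\infty_y}.
\]
The last factor is $\les\la\|f\|_{\cB^s_b}$, because $n/2-s<1$. So both terms are $\les\la^{-s}\|f\|_{\cB^s_b}$.
\end{proof}

\subsection{A chain rule for unbounded functions}
Let $G(z)=z_+^p$, with $p>1$.

\begin{prop}\label{prop-chain}
Let $0<s<p+\frac12$, $\max(1,p-1)<q<\infty$ and $\frac2b=1-\frac{p-1}q$. For real $W$,
\[
\|G(W)\|_{\cB^s_{b'}}\les\|W\|_{L^q_tL^\infty_y}^{p-1}\|W\|_{\cB^s_b}.
\]
\end{prop}

Fix a non-integer $\sigma$ with
\[
\max(s,\,p,\,1+p/2)<\sigma<p+1/2,
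\]
and let $m=[\sigma]+1\ge2$. The proposition rests on the following one-dimensional estimate.

\begin{lem}\label{lem-1d}
Let $f$ be a real function on $\R$ with $\cM f\le A$, where $A$ is positive and finite almost everywhere. Let $0<h\le1/\la$, and put
\[
w=P_{\le\la}f,\qquad D=\sum_{\mu\le\la}\mu^\sigma\cM(P_\mu f).
\]
Then, with a constant depending only on $p$ and $\sigma$,
\[
\int A^{1-p}|\delta_h^mG(w)|^2\,dt\les h^{2\sigma}\int A^{p-1}D^2\,dt .
\]
\end{lem}
\begin{proof}
The kernels of the projections and their derivatives have even, decreasing, integrable majorants. Hence $\cM w\les A$, and $|w|\les A(t)$ on $I=[t,t+mh]$. For the same reason, if $\mu\le\la$ and $|t'-t|\le m/\mu$, then
\begin{equation}\label{LP}
|(P_\mu f)^{(i)}(t')|\les\mu^i\min\big(A(t),\mu^{-\sigma}D(t)\big).
\end{equation}

\emph{Step 1: a pointwise bound.} We claim that
\begin{equation}\label{pw}
|\delta_h^mG(w)|\les h^\sigma\big(A^{p-1}D+|w|^{p-\sigma}|w'|^\sigma\big),
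\end{equation}
where the last term is read as $0$ if $w'=0$. Fix $t$, evaluate $A$ and $D$ there, and put $\theta=h(D/A)^{1/\sigma}$. The first term on the right of \eqref{pw} is $A^p\theta^\sigma$, so we may assume $\theta<1$. Summing \eqref{LP} gives
\[
h^i\sup_I|w^{(i)}|\les A\theta^i\quad(1\le i<m),\qquad h^m\sup_I|w^{(m)}|\les A\theta^\sigma .
\]
Let $\tau=\min(2,\sigma)$, so that $\sigma\le p\tau$. Put $a=|w(t)|$ and $e=h|w'(t)|+A\theta^\tau$. The bound for $w''$ gives $h\sup_I|w'|\les e$. Let $C_0$ be a large constant.

Suppose that $a\le C_0e$. Then $|\delta_h^mG(w)(t)|\les e^p$. If $h|w'(t)|\le A\theta^\tau$, this is $\les A^p\theta^\sigma$. Otherwise $a\les h|w'(t)|$, and $\sigma>p$ gives $e^p\les a^{p-\sigma}(h|w'(t)|)^\sigma$.

Suppose that $a>C_0e$. Then $|w|\sim a$ on $I$. With $e_i=h^i\sup_I|w^{(i)}|/a$, Fa\`a di Bruno's formula gives
\[
|\delta_h^mG(w)(t)|\les a^p\max_{1\le i\le m}e_i^{m/i}.
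\]
The term $i=m$ is $\les a^{p-1}A\theta^\sigma$. For the other terms, note that $h|w'(t)|/a\le1$ and that $A\theta^i/a\le1$ for $i\ge\tau$. We may therefore lower the exponents:
\[
e_1^m\les\Big(\frac{h|w'(t)|}a\Big)^\sigma+\Big(\frac{A\theta^\tau}a\Big)^{\sigma/\tau},\qquad
e_i^{m/i}\les\Big(\frac{A\theta^i}a\Big)^{\sigma/i}\quad(2\le i<m).
\]
For real $i\ge\tau$ we have $a^p(A\theta^i/a)^{\sigma/i}\les A^p\theta^\sigma$, since $\sigma/i\le p$ and $a\les A$. This proves \eqref{pw}.

\emph{Step 2: the oscillation of $w'$.} Put $H=(A^{p-1}D^2)^{1/(p+1)}$ and $\beta=2\sigma/(p+1)$. Then $1+\frac1{p+1}<\beta<2$, and the minimum in \eqref{LP} is at most $\mu^{-\beta}H(t)$. Let $J$ be an interval of length $l$. Averaging \eqref{LP} over the admissible $t\in J$, we obtain
\begin{align*}
l\sup_J|(P_\mu f)''|&\les l^{1-\frac1{p+1}}\mu^{2-\beta}\|H\|_{L^{p+1}(J)}&&(\mu l\le1),\\
\sup_J|(P_\mu f)'|&\les\mu^{1-\beta+\frac1{p+1}}\|H\|_{L^{p+1}(J)}&&(\mu l>1).
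\end{align*}
Both bounds sum geometrically in $\mu$. It follows that
\begin{equation}\label{osc}
(\operatorname{osc}_Jw')^{p+1}\les l^{2\sigma-p-2}\int_JA^{p-1}D^2 .
\end{equation}

\emph{Step 3: the singular term.} It remains to show that
\begin{equation}\label{LV}
\int_{w'\ne0}A^{1-p}|w|^{2p-2\sigma}|w'|^{2\sigma}\les\int A^{p-1}D^2 .
\end{equation}
This is a weighted relative of an inequality of Lions--Villani \cite{LV}.

Suppose $\varrho=|w'(t)|>0$. Let $J$ be the largest open interval containing $t$ on which $|w'-w'(t)|<\varrho/2$. It is bounded, since otherwise $\cM w\equiv\infty$. Thus $\operatorname{osc}_Jw'\ge\varrho/2$. Let $l=|J|$. On $J$ the function $w$ is monotone, with $|w'|\sim\varrho$. Since $-1<2p-2\sigma<0$, we get
\[
\varrho l\les\frac1l\int_J|w|\les\inf_JA,\qquad \int_J|w|^{2p-2\sigma}\les l(\varrho l)^{2p-2\sigma}.
\]
The contribution of $J$ to the left side of \eqref{LV} is therefore $\les\varrho^{p+1}l^{p+2-2\sigma}$. By \eqref{osc}, this is $\les\int_JA^{p-1}D^2$. Any compact subset of $\{w'\ne0\}$ is covered by finitely many such intervals, with no point in more than two of them. Summation proves \eqref{LV}.
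\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-chain}]
Assume $W\ne0$, and let $A(t)$ be the maximal function of $t\mapsto\|W(t)\|_{L^\infty_y}$. Then $\|A\|_{L^q}\les\|W\|_{L^q_tL^\infty_y}$. As $\frac1{b'}=\frac{p-1}q+\frac1b$, H\"older's inequality gives the required bound for $\|G(W)\|_{b'}$.

Fix a coordinate vector $e$ and $0<h\le1$, and choose $\la$ with $\frac12<\la h\le1$. Define $w$ and $D$ from $W$ as in Lemma \ref{lem-1d}, along the lines parallel to $e$. Since $|W|+|w|\les A$, (B3) gives
\[
\|G(W)-G(w)\|_{b'}\les\|A\|_{L^q}^{p-1}\|W-w\|_b\les h^s\|A\|_{L^q}^{p-1}\|W\|_{\cB^s_b}.
\]
On almost every such line, $A$ dominates the maximal function of $W$. (On spatial lines $A$ is constant.) We integrate the estimate of Lemma \ref{lem-1d} over the lines, and use H\"older's inequality in $t$ twice:
\begin{align*}
\|\delta^m_{he}G(w)\|_{b'}&\le\|A\|_{L^q}^{\frac{p-1}2}\|A^{\frac{1-p}2}\delta^m_{he}G(w)\|_2\\
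&\les h^\sigma\|A\|_{L^q}^{\frac{p-1}2}\|A^{\frac{p-1}2}D\|_2\le h^\sigma\|A\|_{L^q}^{p-1}\|D\|_b .
\end{align*}
The maximal operator in the direction $e$ is bounded on $L^b_tL^2_y$. For the time direction this is the Fefferman--Stein inequality \cite{FS}. So (B3) gives $\|D\|_b\les\la^{\sigma-s}\|W\|_{\cB^s_b}$, and (B2) completes the proof.
\end{proof}

\section{Local energy and Strichartz estimates}\label{sec-lin}

We assume \eqref{H1} and \eqref{H2} in this section and the next. Let $2<b<\infty$, $2\le T\le\infty$ and $R_T=\min(R,T)$. H\"older's and Hardy's inequalities give
\begin{equation}\label{KSS}
\|(\pa u,u/R)\|_{L^b_tL^2_x(\{|t|\le4T\}\times\cA_R)}\les R_T^{1/b}\|u\|_{LE\cap E}.
\end{equation}
If $F$ is supported in $\{|t|\le4T\}\times\cA_R$, then
\begin{equation}\label{KSS*}
\|F\|_\cN\les R_T^{1/b}\|F\|_{L^{b'}_tL^2_x}.
\end{equation}
The bound with $T^{1/b}$ is H\"older's inequality. For the bound with $R^{1/b}$, normalize $\|F\|_{L^{b'}_tL^2_x}=1$. Then place the times with $\|F(t)\|_{L^2}>R^{-1/b'}$ in $L^1_tL^2_x$, and the remaining times in $LE^*$.

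\subsection{Local energy estimates of fractional order}
We use Theorem 1.3 and Proposition 1.4 of \cite{W}, in both time directions. They state that, for each integer $i\ge0$, there is a bounded set $B\subset M$ such that
\begin{multline*}
\|Z^{\le i}u\|_{LE\cap E}\les\|Y^{\le i}(\nabla\phi,\psi)\|_{L^2}+\|Z^{\le i}F\|_\cN\\
+\|Z^{\le i-1}F(0)\|_{L^2}+\|\pa^{\le i-1}F\|_{(L^\infty_t\cap L^2_t)L^2_x(B)}
\end{multline*}
for solutions of \eqref{wave} satisfying the compatibility conditions of order $i+1$. These conditions hold if $\phi,\psi,F$ vanish near $\{0\}\times\pa M$.

The last two terms can be dropped. Indeed, $\sup_{[j,j+1]}\|f(t)\|_{L^2}\les\|(f,\pt f)\|_{L^1([j,j+1];L^2)}$, and the $\ell^2_j$ norm of the right side is $\les\|(f,\pt f)\|_\cN$. Thus
\begin{equation}\label{LEi}
\|Z^{\le i}u\|_{LE\cap E}\les\|Y^{\le i}(\nabla\phi,\psi)\|_{L^2}+\|Z^{\le i}F\|_\cN .
\end{equation}

For $(u,\pt u)\in C(\R;\dot H^1_D\times L^2)$, put
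\begin{gather*}
\|F\|_{\cN[\la]}=\sum_{|\al|\le3n}\la^{-|\al|}\|Z^\al F\|_\cN,\\
\|u\|_{X[\la]}=\sum_{|\al|\le3n}\la^{-|\al|}\|Z^\al u\|_{LE\cap E}+\|\Box_gu\|_{\cN[\la]}.
\end{gather*}
Let $n_0=[n/2]+1$. For $0<s\le n_0$, define
\[
\|u\|_{X^s}=\inf\Big\{\sup_\la\la^s\|u_\la\|_{X[\la]}:\ u=\sum_\la u_\la\Big\},
\]
and define $\cN^s$ from $\cN[\la]$ in the same way. We measure distance in the metric $g$, and set
\[
\mathcal C=\{(t,x):|t|+\operatorname{dist}(x,\pa M)<d_0\}.
\]

\begin{prop}\label{prop-LE}
Let $(\phi,\psi)$ be as in Theorem \ref{thm-main}, and let $F\in\cN^s$ vanish on $\mathcal C$. Then the solution of \eqref{wave} vanishes on $\mathcal C$, and
\[
\|u\|_{X^s}\les\ep+\|F\|_{\cN^s}.
\]
\end{prop}
\begin{proof}
The first assertion is finite propagation speed. For the second, we begin by decomposing the data. In a chart, let $\nabla_R=(\pa_r,R^{-1}\nabla_{y'},R^{-1})$ if $R\ge2$, and let $\nabla_1=(\nabla,1)$. By \eqref{chart} and Hardy's inequality,
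\[
\sum_\iota R^{n-1}\|(\nabla_RE_\iota\phi,E_\iota\psi)\|_{H^{n_0}}^2\les\ep^2 .
\]
Put $(\phi_\la,\psi_\la)=\sum_\iota S_\iota\Pi^y_\la E_\iota(\phi,\psi)$, where $\Pi_\la^y$ is the projection in $y$ alone. These pieces sum to $(\phi,\psi)$. Since $\Pi_\la^y$ commutes with $\nabla_R$,
\[
\|Y^\al(\nabla\phi_\la,\phi_\la/\langle r\rangle,\psi_\la)\|_{L^2}\les\la^{|\al|-n_0}\ep .
\]

Choose a smooth $\zeta(t,x)$ that vanishes near $\{0\}\times\pa M$ and equals $1$ outside $\mathcal C$. Given a decomposition $F=\sum F_\la$, let $u_\la$ solve \eqref{wave} with data $\zeta(0,\cdot)(\phi_\la,\psi_\la)$ and forcing term $\zeta F_\la$. By \eqref{LEi} for $i\le3n$,
\[
\|u_\la\|_{X[\la]}\les\la^{-s}\ep+\|F_\la\|_{\cN[\la]}.
\]
Multiplication by $\zeta$ does not change $\phi$, $\psi$ or $F$, so $u=\sum u_\la$.
\end{proof}

\subsection{Strichartz estimates with spatial decay}
We recall two local estimates. In both, $n\ge4$, $2<q,\rho<\infty$ and $\gamma=\frac n2-\frac n\rho-\frac1q$.

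First, let $\frac2q+\frac{n-1}\rho=\frac{n-1}2$, so that $\gamma=\frac{n+1}{(n-1)q}\in(0,1)$. If $V$ is supported in $[-1,2]\times\R^n$, then
\begin{equation}\label{Str1}
\|\pa V\|_{L^q_tL^\rho_x}\les\|\Box_{\tilde g}V\|_{L^1_tH^\gamma_x}.
\end{equation}
The constant is uniform over any family of metrics $\tilde g$ on $\R^n$ that is uniformly elliptic, with uniform bounds on all derivatives. See \cite{MSS,Ta}.

Second, let $\frac1q+\frac1\rho\le\frac12$. Let $\Lambda$ be the square root of the Dirichlet Laplacian $-\Delta_g$ on a compact manifold with boundary. By \cite[Theorem 1.1]{BSS},
\begin{equation}\label{Str2}
\|e^{it\Lambda}f\|_{L^q([-3,3];L^\rho)}\les\|\Lambda^\gamma f\|_{L^2}.
\end{equation}

\begin{prop}\label{prop-Str}
Let $2<q<\infty$ and $\|u\|_{X[\la]}\le1$. Then
\begin{equation}\label{dec1}
\|\pa u\|_{L^q_tL^\infty_x(\cA_R)}\les R^{\frac1q-\frac{n-1}2}\la^{\frac n2}.
\end{equation}
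If $n\ge4$, we also have
\begin{equation}\label{dec2}
\|\pa u\|_{L^q_tL^\infty_x(\cA_R)}\les R^{\frac1q-\frac{n-1}2}\la^{\frac n2}(R/\la)^{\frac1q}.
\end{equation}
\end{prop}

Estimate \eqref{dec1} follows from \eqref{Sob} with $\rho=2$ and \eqref{KSS}. We prove \eqref{dec2} chart by chart.

\subsubsection{Away from the obstacle}
Let $R\ge2$, and take $\rho,\gamma$ as in \eqref{Str1}. Choose $\chi\in C_0^\infty((-1,2)\times\{\frac34<r<9\})$ equal to $1$ on $[0,1]\times\{1\le r\le8\}$. For $|\al|\le n$ and $j\in\mathbb Z$, put $v_j=\chi(t/R-j,x/R)Y^\al u$.

Rotations commute with the Laplacian of $g_0+g_1$. By \eqref{H1}, it follows that $[\Box_g,Y]=c_1\nabla^2+c_2\nabla$, where $c_i$ is a symbol of order $-i$. This form is preserved by further commutation with $Y$. So for $i=0,1$,
\[
|\nabla^i\Box_gv_j|\les|Z^{\le|\al|+i}\Box_gu|+R^{-1}|\pa Z^{\le|\al|+i}u|+R^{-2}|Z^{\le|\al|+i}u|.
\]
The time supports of the $v_j$ have length at most $3R$ and bounded overlap. The Cauchy--Schwarz inequality therefore gives
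\begin{equation}\label{sq}
\Big(\sum_j\|\nabla^i\Box_gv_j\|_{L^1_tL^2_x}^2\Big)^{1/2}\les\la^{|\al|+i}.
\end{equation}

The metrics $g(R\,\cdot)$ extend from $\{\frac34\le r\le9\}$ to a family as in \eqref{Str1}. Apply that estimate to $v_j(R(t+j),Rx)$, and use $\|f\|_{H^\gamma}\les L^\gamma\|f\|_{L^2}+L^{\gamma-1}\|\nabla f\|_{L^2}$ with $L=R\la$. Scaling back, we find
\[
\|\pa v_j\|_{L^q_tL^\rho_x}\les\la^\gamma\|\Box_gv_j\|_{L^1_tL^2_x}+\la^{\gamma-1}\|\nabla\Box_gv_j\|_{L^1_tL^2_x}.
\]
Since $q>2$, \eqref{sq} yields $\|\pa Y^\al u\|_{L^q_tL^\rho_x(\cA_R)}\les\la^{\gamma+|\al|}$. By \eqref{Sob},
\[
\|E_\iota\pa u\|_{L^q_tL^\infty_y}\les R^{-\frac{n-1}\rho}\la^{\frac n\rho+\gamma}=R^{\frac2q-\frac{n-1}2}\la^{\frac n2-\frac1q}.
\]

\subsubsection{Near the obstacle}
Now choose $\chi\in C_0^\infty((-1,2)\times\{r<9\})$ equal to $1$ on $[0,1]\times\{r\le8\}$. Put $v=\chi(t-j,x)u$ and $f=\Box_gv$. The numbers
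\[
c_j=\sum_{|\al|\le3n}\la^{-|\al|}\|\pa^\al f\|_{L^1_tL^2_x}
\]
satisfy $\sum c_j^2\les1$. It is thus enough to prove
\begin{equation}\label{near}
\|\pa v\|_{L^q_tL^\infty_x}\les\la^{\frac n2-\frac1q}c_j .
\end{equation}

We work on $\overline M\cap\{r\le10\}$. The function $f$ satisfies no boundary condition, so it need not lie in the domain of a high power of $\Lambda$. We first subtract an elliptic part. Let $Q=\mathbf 1_{(\la,\infty)}(\Lambda)$, and set
\[
v'=\sum_{i=0}^{n-1}(-1)^i\Lambda^{-2i-2}Q\,\pt^{2i}f,\qquad v''=v-v'.
\]
Both functions satisfy the Dirichlet condition and vanish for $t\notin(j-1,j+2)$. The sum defining $\Box_gv'$ telescopes, and
\[
\Box_gv''=f'':=(I-Q)f+(-1)^n\Lambda^{-2n}Q\,\pt^{2n}f .
\]

To estimate $v'$, let $\|f\|_{H^n_\la}=\sum_{i\le n}\la^{-i}\|f\|_{H^i}$. By elliptic regularity, $I-Q$ maps $L^2$ to $H^n_\la$ uniformly in $\la$. Hence $Q$ is uniformly bounded on $H^n_\la$. The same is true of $\la^2\Lambda^{-2}Q$. For this, use the spectral theorem when $i=0,1$, and $\|\Lambda^{-2}Qf\|_{H^i}\les\|Qf\|_{H^{i-2}}$ when $i\ge2$. Sobolev's inequality in time gives
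\[
\|\pt^if\|_{L^q_tH^n_\la}\les\la^{i+1-1/q}c_j\qquad(i\le2n-1).
\]
Therefore $\|(\la v',\pt v')\|_{L^q_tH^n_\la}\les\la^{-1/q}c_j$. As $n>n/2+1$, Sobolev's inequality at scale $1/\la$ gives \eqref{near} for $v'$.

To estimate $v''$, note that $\|\Lambda^\beta f''\|_{L^1_tL^2_x}\les\la^\beta c_j$ for $0\le\beta\le2n$. Take $\rho\ge2n$ as in \eqref{Str2}, so that $1\le\gamma\le n/2$. By Duhamel's formula,
\[
\|\Lambda^i(\la v'',\pt v'')\|_{L^q_tL^\rho_x}\les\la^{\gamma+i}c_j\qquad(i=0,2).
\]
For Dirichlet functions $w$, the elliptic $W^{2,\rho}$ estimate and Sobolev's inequality give
\[
\|w\|_{L^\infty}+\la^{-1}\|\nabla w\|_{L^\infty}\les\la^{n/\rho}\big(\|w\|_{L^\rho}+\la^{-2}\|\Lambda^2w\|_{L^\rho}\big).
\]
Since $\gamma+n/\rho=n/2-1/q$, we obtain \eqref{near} for $v''$. This proves Proposition \ref{prop-Str}.

\section{Global and long time existence}\label{sec-ex}

We prove Theorems \ref{thm-main} and \ref{thm-life} by a single iteration. Suppose that
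\begin{equation}\label{param}
\max(2,p-1)<q<\infty,\qquad \frac n2-\frac1q<s<\min\Big(p+\frac12,n_0\Big),\qquad s\ne\frac n2,
\end{equation}
and that $s>n/2$ if $n=3$. These parameters will be chosen at the end. Put
\[
\kappa=\min\Big(s,\frac n2\Big)-\frac12\ge1,\qquad \frac2b=1-\frac{p-1}q .
\]
Let $u=\sum u_\la\in X^s$. If $s>n/2$, apply \eqref{dec1} to every piece. If $s<n/2$, apply \eqref{dec1} for $\la\le R$ and \eqref{dec2} for $\la>R$. In both cases,
\begin{equation}\label{dec}
\|\pa u\|_{L^q_tL^\infty_x(\cA_R)}\les R^{\frac1q-\kappa}\|u\|_{X^s}.
\end{equation}
The right side is summable in $R$. The $X^s$ norm also controls $\pa u$ in $L^\infty_tH^{s_1}_x$ for $s_1<s$. Since $s>n/2-1$,
\begin{equation}\label{bdd}
\|u\|_{L^\infty_{t,x}}+\|\pa u\|_{L^\infty_tL^n_x}\les\|u\|_{X^s}.
\end{equation}

\subsection{The iteration}
For $2\le T\le\infty$, put
\[
F^T(u)=F_p(u,\eta_T\pa u),\qquad \Theta(T)=\sum_RR_T^{2/b}R^{(p-1)(\frac1q-\kappa)}.
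\]

\begin{lem}\label{lem-nl}
If $\|u\|_{X^s},\|v\|_{X^s}\le\delta\le1$, then
\begin{align}
\|F^T(u)\|_{\cN^s}&\les\Theta(T)\delta^p,\label{nl1}\\
\|F^T(u)-F^T(v)\|_\cN&\les\Theta(T)\delta^{p-1}\|u-v\|_{LE\cap E}.\label{nl2}
\end{align}
\end{lem}
\begin{proof}
For \eqref{nl1}, it suffices to treat $a(u)G(\eta_T\ell\cdot\pa u)$ uniformly in $\ell$. In each chart put $U=E_\iota u$ and $W=E_\iota(\eta_T\ell\cdot\pa u)$. By \eqref{chart}, \eqref{KSS}, (B1) and \eqref{dec},
\[
\|W\|_{\cB^s_b}\les R^{-\frac{n-1}2}R_T^{1/b}\delta,\qquad\|W\|_{L^q_tL^\infty_y}\les R^{\frac1q-\kappa}\delta .
\]
On $\cA_R$ we have $|Z^\al u_\la|\les R|\pa Z^{\le|\al|-1}u_\la|$ for $\al\ne0$. For $\al=0$ we use Hardy's inequality. Then \eqref{chart} and (B1) give
\[
\|U\|_{\cB^{s+1}_\infty}\les\|(U,\pa_{t,y}U)\|_{\cB^s_\infty}\les R^{1-\frac{n-1}2}\delta\le1 .
\]
By Proposition \ref{prop-chain} and Lemma \ref{lem-mult}, the function $f_\iota=a(U)G(W)$ satisfies
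\[
\|f_\iota\|_{\cB^s_{b'}}\les R^{-\frac{n-1}2}R_T^{1/b}R^{(p-1)(\frac1q-\kappa)}\delta^p .
\]
Now $a(u)G(\eta_T\ell\cdot\pa u)=\sum_\la F_\la$, where $F_\la=\eta_{2T}\sum_\iota S_\iota\Pi_\la f_\iota$. By \eqref{chart} and \eqref{KSS*}, $\|F_\la\|_{\cN[\la]}\les\la^{-s}\Theta(T)\delta^p$. This proves \eqref{nl1}.

Since $u$ and $v$ are bounded,
\begin{equation}\label{diff}
|F^T(u)-F^T(v)|\les\eta_T(|\pa u|+|\pa v|)^{p-1}\big(|\pa(u-v)|+|\pa u||u-v|\big).
\end{equation}
By \eqref{bdd} and the Sobolev embedding into $L^{2n/(n-2)}(\cA_R)$,
\[
\big\||\pa u||u-v|\big\|_{L^2(\cA_R)}\les\|(\nabla(u-v),(u-v)/R)\|_{L^2(\cA_R)}.
\]
Estimate \eqref{diff} in $L^{b'}_tL^2_x(\cA_R)$ by \eqref{dec} and \eqref{KSS}. Applying \eqref{KSS*} and summing over $R$ gives \eqref{nl2}.
\end{proof}

Let $u^{(0)}=0$, and let $u^{(k+1)}$ solve \eqref{wave} with $F=F^T(u^{(k)})$. Assume that $\ep$ is small and that
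\begin{equation}\label{cond}
\ep^{p-1}\Theta(T)\le c_0,
\end{equation}
where $c_0$ is small and independent of $T$. By induction, Proposition \ref{prop-LE} and \eqref{nl1} show that $u^{(k)}$ vanishes on $\mathcal C$ and that $\|u^{(k)}\|_{X^s}\le C\ep$. By \eqref{nl2} and \eqref{LEi} with $i=0$, the sequence converges in $LE\cap E$ to some $u$.

The left sides of \eqref{dec} and \eqref{bdd} are lower semicontinuous, so $u$ obeys the same bounds as the iterates. The proof of \eqref{nl2} used only these bounds. Hence $F^T(u^{(k)})\to F^T(u)$ in $\cN$, and $u$ solves \eqref{pde} for $|t|\le T$. It is strong, because $\|\pa u\|_{L^q_tL^\infty_x}\les\ep$ and $q>p-1$.

For two strong solutions with the same data, the energy inequality, \eqref{diff} and Sobolev's inequality give
\[
\|\pa(u-v)(t)\|_{L^2}\le C\int_0^t\big(\|\pa u\|_{L^\infty}+\|\pa v\|_{L^\infty}\big)^{p-1}\|\pa(u-v)\|_{L^2}\,dt'.
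\]
Uniqueness follows from Gronwall's inequality.

It remains to arrange \eqref{cond}. In $\Theta(T)$ the terms with $R>T$ decay geometrically, because $\kappa>1/q$. Thus
\begin{equation}\label{Theta}
\Theta(T)\les\sum_{R\le T}R^{1-(p-1)\kappa}.
\end{equation}

\subsection{Global existence}
Let $p>p_*(n)$. If $p>(n-1)/2$, choose $s>n/2$ in \eqref{param}. Then $\kappa=(n-1)/2$, and $(p-1)\kappa>1$ because $p>p_c$.

If $p\le(n-1)/2$, then $n\ge5$. Choose $q$ close to $\max(2,p-1)$ and $s$ close to $p+\frac12$. The third inequality in \eqref{three} gives \eqref{param}. Since $\kappa$ is close to $p$, the second gives $(p-1)\kappa>1$.

In both cases $\Theta(\infty)<\infty$, and Theorem \ref{thm-main} follows.

\subsection{The case $p\le p_c$}
In Theorem \ref{thm-life} we have $p>(n-1)/2$, so we can again take $\kappa=(n-1)/2$. By \eqref{Theta}, $\Theta(T)\les\ln T$ if $p=p_c$, and $\Theta(T)\les T^{1-(n-1)(p-1)/2}$ if $p<p_c$. So \eqref{cond} holds for $T=T_\ep$ when $c$ is small. This proves Theorem \ref{thm-life}.

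\section{Optimality of the power}\label{sec-sharp}

We now prove Theorem \ref{thm-sharp}. Fix $a\in C^\infty(\R)$ that vanishes on $(-\infty,0]$ and is positive elsewhere. For $\varkappa\in\{0,1\}$, the system
\begin{equation}\label{sys}
\begin{gathered}
\Box u^1=\Box u^2=\Box u^3=0,\\
\Box v=\varkappa|\pt v|^p+S,\qquad S=a(u^1)a(u^2)(\pt u^3)_+^p,
\end{gathered}
\end{equation}
is of the form \eqref{Fp}. We give $v$ zero data and take $u^i=\ep w^i$, where the $w^i$ are linear waves with fixed $C_0^\infty$ data. These will be chosen so that $S$ vanishes ahead of a null hypersurface and, near one point, grows like the $p$-th power of the distance behind it.

After a translation, the obstacle lies in $\{x_1<-C\}$, with $C$ as large as we wish. The $w^i$ agree with free waves where $x_1-t>-C$, and elsewhere we use only $S\ge0$. In this section $t\ge0$, and constants may depend on $\ep$ but not on the large parameter $\la$.

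\subsection{A test function estimate}
We combine exponential test functions, as in \cite{YZ,ZH}, with a spatial cutoff. Fix an integer $L\ge2p'$.

\begin{lem}\label{lem-test}
Let $\tau$ be a $1$-Lipschitz function on $\R^n$ that is negative on $\mathcal K$, and let $S=0$ for $0\le t<\tau(x)$. Suppose that \eqref{sys} with $\varkappa=1$ has a global strong solution. Let $\chi\in C_0^\infty(M;[0,1])$, and let $\varphi>0$ satisfy $\Delta\varphi=\la^2\varphi$ near $\operatorname{supp}\chi$. Then
\begin{equation}\label{test}
\iint Se^{-\la t}\varphi\chi^L\,dx\,dt\les\la^{-1-p'}\int e^{-\la\tau_+}\varphi\,b_\chi^{p'}\,dx,
\end{equation}
where $b_\chi=|\nabla\chi\cdot\nabla\ln\varphi|+|\nabla\chi|^2+|\Delta\chi|$.
\end{lem}
\begin{proof}
The energy inequality in backward cones and Gronwall's inequality show that $v=0$ for $t<\tau(x)$. Test the equation with $\Psi=e^{-\la t}\varphi(\eta_T\chi)^L$. As $v$ has zero data,
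\[
\iint(S+|\pt v|^p)\Psi=\iint v\,\Box\Psi=\iint H\,\pt v,\qquad H=\int_t^\infty\Box\Psi\,dt' .
\]
Since $e^{-\la t}\varphi$ is a free wave and $\eta_T$ is nonincreasing,
\[
|H|\le e^{-\la t}\varphi(\eta_T\chi)^{L-2}\big(C\la^{-1}b_\chi+C_\la T^{-1}\big).
\]
On $\{t\ge\tau_+(x),\ \Psi>0\}$ use Young's inequality $|H\pt v|\le|\pt v|^p\Psi+|H|^{p'}\Psi^{1-p'}$. Cancel the terms containing $v$, and let $T\to\infty$.
\end{proof}

Apart from its first sentence, this proof applies to any distributional solution with $v,\pt v\in L^p_{\rm loc}$. So \eqref{test} also holds for weak solutions that vanish for $t<\tau(x)$.

In both applications there is a point of $\{t=\tau(x)>0\}$ near which $S\gtrsim(t-\tau)_+^p$, $\chi=1$ and $\varphi\gtrsim e^{\la\tau}$. The left side of \eqref{test} is then $\gtrsim\la^{-p-1}$.

\subsection{Plane fronts: $p<(1+\sqrt5)/2$}\label{sec-plane}
Take $\varkappa=1$ and $\tau=x_1$. Let $w^1=w^2$ be a free wave whose Cauchy data at $t=2$ are smooth and supported in $\{r<1\}$, and which is positive at $(1,e_1)$. Such a wave exists. Indeed, the light cone from $(1,e_1)$ passes through $(2,0)$, and the fundamental solution is singular on this cone.

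The wave $w^1$ is supported in $\{r\le|t-2|+1\}$. In the part of this set where $0\le t\le x_1$, we have $t+r\le3$. Choose $w^3=(t-x_1)^2/2$ on $\{t+r\le4\}$. Then $S=0$ for $0\le t\le x_1$, and $S\gtrsim(t-x_1)_+^p$ near $(1,e_1)$.

Apply Lemma \ref{lem-test} with
\[
\varphi=e^{\la x_1},\qquad\chi=\chi_0(x_1)\,\eta(x_1/\la)\,\eta(|(x_2,\dots,x_n)|),
\]
where $\chi_0=0$ for $x_1\le-2$ and $\chi_0=1$ for $x_1\ge-1$. For $x_1\ge-1$ we have $b_\chi\les1$ and $e^{-\la\tau_+}\varphi\le1$, and the support of $\chi$ has measure $O(\la)$. The region $x_1<-1$ contributes an exponentially small term. Hence $\la^{-p-1}\les\la^{-p'}$.

Letting $\la\to\infty$ gives $p+1\ge p'$, that is, $p(p-1)\ge1$. So there is no global solution when $p<(1+\sqrt5)/2$. This settles $n=5$.

\subsection{Focusing at a point: $n\ge8$}\label{sec-point}
We need a wave with a simple zero on a cone. In $\R^{1+d}$, $d\ge2$, put $\Gamma=(2-t)^2-|x-e_1|^2$. On the open backward cone $\{|x-e_1|<2-t\}$, the function $\Gamma^{-(d-1)/2}$ is a smooth free wave. Hence so is
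\[
z_d=\Big(\frac2{d-1}(\pt+\pa_1)-1\Big)\Gamma^{-\frac{d-1}2}=\frac{|x|^2-(1-t)^2}{\Gamma^{(d+1)/2}}.
\]
The compact set
\[
\Sigma_d=\{x_1\ge1/2,\ t\ge1/4,\ t+|x|\le3/2\}
\]
lies in this cone, since $|x-e_1|\le|x|$ on it. On $\Sigma_d$, $z_d$ equals $t+|x|-1$ times a positive smooth function. Put
\[
S_d=a\big(\ep(x_1-\tfrac12)\big)\,a\big(\ep(t-\tfrac14)\big)\,(\ep z_d)_+^p\quad\text{on }\Sigma_d,
\]
and $S_d=0$ elsewhere. Then $S_d=0$ for $t+|x|\le1$, and $S_d\gtrsim(t+|x|-1)_+^p$ near $(\frac13,\frac23e_1)$.

We also use the following observation. Let $z$ be a smooth free wave near the union of the backward cones, down to $t=0$, of a compact set $\Sigma$. Then $z=\pt w$ on $\Sigma$ for some free wave $w$ with $C_0^\infty$ data. It suffices to arrange $\pt w(0)=z(0)$ and $\Delta w(0)=\pt z(0)$ near the bases of the cones. This is done with cutoffs and the Newtonian potential.

Take $d=n$ and $\varkappa=1$. Choose $w^1=x_1-\frac12$ and $w^2=t-\frac14$ on $\{t+r\le\frac32\}$, and $\pt w^3=z_n$ on $\Sigma_n$. Then $S=S_n$ on $\{t+r\le\frac32\}$. Apply Lemma \ref{lem-test} with
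\[
\tau=1-r,\qquad\varphi=\la^{1/2}e^\la r^{1-n/2}K_{n/2-1}(\la r),\qquad\chi=(1-\eta(\la r))\,\eta(r/2),
\]
where $K_{n/2-1}$ is the modified Bessel function of the second kind. For $\la r\ge1$ we have $\varphi\sim r^{-(n-1)/2}e^{\la\tau}$ and $|\nabla\ln\varphi|\les\la$. Thus $b_\chi\les\la^2$ on $\{1\le\la r\le2\}$. The rest of the support of $b_\chi$ lies in $\{2\le r\le4\}$, where $\varphi$ is exponentially small. We obtain
\[
\la^{-p-1}\les\la^{-1-p'}\la^{-n+\frac{n-1}2+2p'},
\]
which forces $p+p'\ge(n+1)/2$.

The function $p\mapsto p+p'$ is convex. At $p=(1+\sqrt5)/2$ it equals $2+\sqrt5<9/2$. For $n\ge8$, it equals $(n+1)/2$ at $p=p_*(n)$. Hence there is no global solution for $(1+\sqrt5)/2\le p<p_*(n)$. Together with \S\ref{sec-plane}, this settles $n\ge8$.

\subsection{Focusing along a line: $n=6,7$}
Let $d=n-1$ and $p<(n-2)/2=(d-1)/2$. Let $V$ be the solution of $\Box V=S_d$ in $\R^{1+d}$ that vanishes for $t<1/4$. It has bounded energy and vanishes for $t+|x|<1$.

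We claim that $\pt V$ is essentially unbounded in every neighborhood of $(1,0)$. Taking the Laplace transform in time gives
\[
\int e^{-\la t}\pt V\,dt=\la(\la^2-\Delta)^{-1}\int e^{-\la t}S_d\,dt .
\]
The kernel of $(\la^2-\Delta)^{-1}$ is positive, and is comparable to $\la^{(d-3)/2}e^{-\la|x-\xi|}$ for $|x-\xi|\sim1$. So for $|x|\le1/\la$ the right side is $\gtrsim\la^{\frac{d-1}2-p-1}e^{-\la}$.

Suppose that $\pt V$ were bounded near $(1,0)$. Split the time integral at $1+\delta$, with $\delta>0$ small, and use the energy bound for later times. The mean of the left side over $\{|x|\le1/\la\}$ is then
\[
\les\la^{-1}e^{-\la}+\la^{d/2}e^{-(1+\delta)\la}.
\]
This contradicts $p<(d-1)/2$, and proves the claim.

A Lorentz boost spreads this singularity over an interval of times. In $\R^{1+n}$ write $x=(x',x_n)$, and define $(t',y)$ by
\[
t=t'\cosh\vartheta+y\sinh\vartheta,\qquad x_n=t'\sinh\vartheta+y\cosh\vartheta,\qquad\tanh\vartheta=1/5 .
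\]
The set $\mathcal T=\{t\ge0,\ t'+|(x',y)|\le5/4\}$ is a truncated backward light cone. On its base $t'=-y/5$, and hence $t'\le5/24<1/4$ there.

Take $\varkappa=0$. Choose $w^1=x_1-\frac12$ and $w^2=t'-\frac14$ on $\mathcal T$. By the observation in \S\ref{sec-point}, we may choose $\pt w^3=z_d(t',x')$ on $\mathcal T\cap\{(t',x')\in\Sigma_d\}$. Then $S=S_d(t',x')$ on $\mathcal T$. The function $V(t',x')$ solves the same linear equation as $v$ on $\mathcal T$, and vanishes near the base. Hence $v=V(t',x')$ on $\mathcal T$.

The segment $\{t'=1,\ x'=0,\ |y|<1/4\}$ lies in the interior of $\mathcal T$, and $t$ ranges over an open interval along it. On each slice $t=\text{const}$, the variables $(t',x')$ are affine coordinates. By the claim, $\|\pa v(t)\|_{L^\infty}=\infty$ for almost every $t$ in that interval. So the solution is not strong, and the proof of Theorem \ref{thm-sharp} is complete.

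\end{document}
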